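\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{question}[defn]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hs}{h^*}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\age}{age}

\title[Very ample polytopes with non-unimodal $h^*$-vectors]{Very ample lattice polytopes with non-unimodal $h^*$-vectors from dimension five on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\begin{abstract}
We show that a very ample lattice polytope of dimension $d$ with non-unimodal $h^*$-vector exists if and only if $d\ge5$.
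The earlier examples of Hofscheier, Kurylenko and Nill and of Ferroni have dimensions $58$ and $40$.
Our examples violate unimodality in the second half of the $h^*$-vector, which answers a question of the first three authors.
In every dimension we determine the largest possible number of peaks and the indices at which arbitrarily deep valleys occur.
We also construct very ample Gorenstein, and even reflexive, polytopes with non-unimodal $h^*$-vector.
\end{abstract}

\maketitle

\section{Introduction and main result}

We begin with notation; background can be found in~\cite{BR}.
Let $P$ be a $d$-dimensional \emph{lattice polytope}, that is, a polytope with vertices in a given lattice, which is $\Z^n$ unless we specify another one.
Its \emph{Ehrhart polynomial} $E_P(k)$ counts the lattice points of $kP$.
Its \emph{$\hs$-polynomial} $\hs_P(t)=\sum_i\hs_it^i$ and \emph{$\hs$-vector} $(\hs_0,\ldots,\hs_d)$ are determined by
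\[
    \hs_P(t)=(1-t)^{d+1}\sum_{k\ge0}E_P(k)t^k .
\]
The polytope is \emph{very ample} if, for all large $k$, the lattice points of $kP$ are sums of $k$ lattice points of $P$.
It is \emph{IDP} if this holds for all $k\ge1$.
It is \emph{reflexive} if some interior lattice point has lattice distance one from every facet, and \emph{Gorenstein} if some dilate $kP$ is reflexive.

A \emph{peak} of the $\hs$-vector is a block of equal consecutive entries that exceed both entries next to the block, where $\hs_{-1}=\hs_{d+1}=0$.
The vector is \emph{unimodal} if it has a single peak.
It has a \emph{valley} at $i$ if $\hs_{i-1}>\hs_i<\hs_{i+1}$, and we call $\min(\hs_{i-1},\hs_{i+1})/\hs_i$ the \emph{depth} of the valley.

\smallskip

Ferroni and Higashitani asked whether the $\hs$-vector of a very ample polytope can fail to be unimodal~\cite[Question~3.9]{FH}.
Hofscheier, Kurylenko and Nill~\cite{HKuN} gave an example of dimension $58$ with a valley at $26$.
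Soon afterwards, Ferroni~\cite{Fer} disproved the unimodality conjecture for IDP polytopes by an example of dimension $40$ with a valley at $19$.
We know of no earlier very ample example of smaller dimension.
In the positive direction, Adiprasito, Papadakis, Petrotou and Steinmeyer~\cite{APPS,APP} proved that IDP polytopes satisfy
\begin{equation}\label{eq:half}
    \hs_{\lfloor (d+1)/2\rfloor}\ge\cdots\ge\hs_d ,
\end{equation}
and that Gorenstein IDP polytopes have unimodal $\hs$-vectors.
The paper~\cite{HKuN} ends by asking whether a very ample polytope can violate unimodality at an index $i>d/2$.

We show that this happens already in dimension five, and that unimodality holds in all smaller dimensions (Theorem~\ref{thm:main}).
The theorem on Gorenstein polytopes does not extend to very ample polytopes either (Theorem~\ref{thm:gor}).
Any finite shape can be approximated anywhere in the $\hs$-vector, except near its ends (Theorem~\ref{thm:shapes}).
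Finally, we determine where arbitrarily deep valleys occur, and the answer depends on the parity of $d$ (Theorem~\ref{thm:valleys}).

\medskip

Here is the main family of examples.
Let $d\ge5$ and $N\ge3$, and put $m\coloneqq\lfloor (d-1)/2\rfloor$.
Let $e_0,\ldots,e_m$ be the unit vectors of $\R^{m+1}$.
We write $\one$ for an all-ones vector and $|x|$ for the sum of the coordinates of $x$, \emph{with their signs}.
On $\R^{d+2}$ we use coordinates $(x,y,z,w)\in\R^{m+1}\times\R^{m+1}\times\R\times\R$, where $w$ is omitted (and read as $0$ in formulas) if $d$ is odd.
Let $Q_{d,N}$ be the convex hull of the points
\begin{equation}\label{eq:points}
    (e_i,\,e_j,\,0,\,0),\qquad(-e_i,\,Ne_i+e_j,\,1,\,0),\qquad\text{and, if $d$ is even,}\quad(0,\,e_j,\,0,\,1),
\end{equation}
for $0\le i,j\le m$.

For odd $d$, this places a unimodular $m$-simplex over each vertex of a cross-polytope.
It is modelled on the lattice segmental fibrations of Beck, Delgado, Gubeladze and Micha\l ek~\cite{BDGM} and of Laso\'n and Micha\l ek~\cite{LM}, which also underlie~\cite{HKuN}.
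The difference is that our fibres have dimension at least two.

Let $H_n$ be the $\hs$-polynomial of the $N$th dilate of a unimodular $n$-simplex.
By the fundamental parallelepiped formula, its $i$th coefficient is
\begin{equation}\label{eq:H}
    \#\{x\in\{0,\ldots,N-1\}^n:(i-1)N<|x|\le iN\}.
\end{equation}
In particular, $H_n(1)=N^n$.
We write $\|f\|$ for the largest absolute value of a coefficient of a polynomial $f$.

\begin{prop}\label{prop:Q}
The following statements hold for $Q=Q_{d,N}$.
\begin{enumerate}
    \item It has dimension $d$. Its lattice points are the points \eqref{eq:points}, and they are all vertices.
    \item It is very ample, and it is not IDP.
    \item If $\sum_l n_lt^l=(1+t)^{m+1}/(1-t)^{d-m}$, then
    \[
        E_Q(k)=\sum_{0\le q\le k/2}n_{k-2q}\binom{Nq+k+m}{m}.
    \]
    \item We have $\hs_Q=f_0+\cdots+f_m$ with polynomials $f_a$ satisfying
    \[
        f_0(t)=H_m(t^2),\qquad \|f_a\|\le\frac{(6d)^a}{a!}\|H_{m-a}\|,\qquad f_a(-1)=(-2)^aN^{m-a}.
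    \]
\end{enumerate}
\end{prop}

\begin{proof}
We first show that, for $k\ge1$, the polytope $kQ$ is given by the equations $|x|+2z+w=k$ and $|y|=k+Nz$ together with the inequalities
\begin{equation}\label{eq:ineq}
    y_i\ge0,\qquad y_i+Nx_i\ge0,\qquad z+\sum_{i\in S}x_i\ge0,\qquad w\ge0\ \text{ (if $d$ is even)},
\end{equation}
for all $i$ and all $S\subseteq\{0,\ldots,m\}$.
The points \eqref{eq:points} satisfy these conditions for $k=1$.
Conversely, take a solution, split $x=x^+-x^-$ into its positive and negative parts, and set $q\coloneqq z-|x^-|$ and $\bar y\coloneqq y-Nx^-$.
The conditions become
\begin{equation}\label{eq:param}
    q\ge0,\quad w\ge0,\quad\bar y\ge0,\qquad |x^+|+|x^-|+w+2q=k,\qquad|\bar y|=Nq+k .
\end{equation}
Choose $p\in\R_{\ge0}^{m+1}$ with $|p|=q$ and $Np\le\bar y$, for instance a multiple of $\bar y$.
Then our solution equals
\begin{equation}\label{eq:dec}
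    \sum_i(x_i^++p_i)(e_i,0,0,0)+\sum_i(x_i^-+p_i)(-e_i,Ne_i,1,0)+w(0,0,0,1)+(0,\bar y-Np,0,0).
\end{equation}
The coefficients $x_i^\pm+p_i$ and $w$ add up to $k$, and so do the entries of $\bar y-Np$.
Pairing them off shows that the point lies in $kQ$.
If the point and $p$ are integral, this writes it as a sum of $k$ of the points \eqref{eq:points}.

(1) The two equations are independent, and the inequalities \eqref{eq:ineq} are strict when $x=0$ and all other coordinates are positive.
Hence $\dim Q=d$.
A lattice point with $k=1$ has $q=0$ and $p=0$, so it is listed in \eqref{eq:points}.
Forgetting $y$ maps the listed points to points in convex position, and those with the same image are the vertices of a simplex.
So all of them are vertices.

(2) For a lattice point with $k\ge(m+1)N$ we have $\sum_i\lfloor\bar y_i/N\rfloor\ge q$, so $p$ can be chosen integral.
Thus $Q$ is very ample.
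The point $(0,y,1,0)$ with $y=(N-1,2,1,0,\ldots,0)$ lies in $2Q$.
However, a sum of two points \eqref{eq:points} with $x=0$ and $z=1$ has some $y_i\ge N$.

(3) We count the integral solutions of \eqref{eq:param}.
For fixed $q$ there are $n_{k-2q}$ choices of $(x,w)$ and $\binom{Nq+k+m}{m}$ choices of $\bar y$.

(4) Vandermonde's identity gives
\[
    \binom{Nq+k+m}{m}=\sum_{a=0}^m\frac{k(k+1)\cdots(k+a-1)}{a!}\binom{Nq+m-a}{m-a}.
\]
Moreover, $\sum_q\binom{Nq+n}{n}t^{2q}=H_n(t^2)/(1-t^2)^{n+1}$.
With $\theta\coloneqq t\frac{d}{dt}$, part (3) therefore yields $\hs_Q=\sum_af_a$ for
\[
    f_a\coloneqq\frac{(1-t)^{d+1}}{a!}\;\theta(\theta+1)\cdots(\theta+a-1)\left[\frac{(1+t)^aH_{m-a}(t^2)}{(1-t)^{d+1-a}}\right].
\]
The claim on $f_0$ is immediate.
The bracket vanishes to order $a$ at $t=-1$, and the term of highest order of the differential operator is $t^a(d/dt)^a$.
This gives $f_a(-1)=(-2)^aH_{m-a}(1)$.

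Finally, let $\deg F<n\le d$ and $0\le b<m$.
Then $(\theta+b)\bigl[F/(1-t)^n\bigr]=G/(1-t)^{n+1}$, where $\deg G\le n$ and the coefficients satisfy
\[
    G_i=(i+b)F_i+(n+1-i-b)F_{i-1}.
\]
Hence $\|G\|\le3d\|F\|$.
We apply this $a$ times, starting from $F=(1+t)^aH_{m-a}(t^2)$, for which $\deg F\le 2m-a$ and $\|F\|\le2^a\|H_{m-a}\|$.
\end{proof}

Part (4) says that for large $N$ the entries of even index dominate.
This leads to the main result.

\begin{thm}\label{thm:main}
Very ample $d$-dimensional polytopes with non-unimodal $\hs$-vector exist if and only if $d\ge5$. More precisely:
\begin{enumerate}
    \item $Q_{5,13}$ is a very ample polytope of dimension $5$ with $18$ vertices and $\hs$-vector
    \[
        (1,\,12,\,151,\,84,\,91,\,0).
    \]
    \item For $d\ge5$ and large $N$, the $\hs$-vector of $Q_{d,N}$ has valleys at $3,5,\ldots,2m-1$. Their depths tend to infinity with $N$.
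    \item For $d\ge5$, the largest number of peaks of the $\hs$-vector of a very ample $d$-dimensional polytope is $m=\lfloor(d-1)/2\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
For $d=5$ we have $(n_0,\ldots,n_4)=(1,6,18,38,66)$.
By Proposition~\ref{prop:Q}(3), the values $E_Q(1),\ldots,E_Q(4)$ are
\[
    18,\qquad108+\tbinom{N+4}{2},\qquad380+6\tbinom{N+5}{2},\qquad990+18\tbinom{N+6}{2}+\tbinom{2N+6}{2}.
\]
There is no interior lattice point, so $\hs_5=0$.
From $\hs_i=\sum_{k=0}^i(-1)^{i-k}\binom{6}{i-k}E_Q(k)$ we obtain
\[
    \hs_{Q_{5,N}}(t)=1+12t+\left(\tbinom{N+4}{2}+15\right)t^2+6(N+1)t^3+\tbinom{N+1}{2}t^4 .
\]
Setting $N=13$ proves (1).

For fixed $d$, Proposition~\ref{prop:Q}(4) gives $\|\hs_Q(t)-H_m(t^2)\|=O(N^{m-1})$.
By \eqref{eq:H}, the coefficients of $H_m$ in degrees $1,\ldots,m$ are asymptotic to positive multiples of $N^m$.
This proves (2) and shows that $m$ peaks occur.

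Now let $P$ be any very ample $d$-dimensional polytope, and let $s=\deg\hs_P$.
The lattice points of $P$ affinely generate the lattice of its affine hull.
Hence, if $s>0$, the results of Hofscheier, Katth\"an and Nill~\cite[Section~1]{HKaN2} give
\begin{equation}\label{eq:lower}
    1\le\hs_1\qquad\text{and}\qquad\hs_1\le\hs_i\quad\text{for }1\le i<s .
\end{equation}
Also, $\hs_d\le\hs_1$ holds for all lattice polytopes.
Suppose that $\hs_i>\hs_{i+1}$ and $\hs_j<\hs_{j+1}$ with $i<j$.
Then $s\ge j+1\ge i+2$, so \eqref{eq:lower} excludes $i=0$ and $i=1$.
If $j=d-1$, then $s=d$ and $\hs_d\le\hs_1\le\hs_{d-1}$, a contradiction.
Thus
\begin{equation}\label{eq:range}
    2\le i<j\le d-2 .
\end{equation}
This forces $d\ge5$.
A vector with $r\ge2$ peaks has such a pair $i<j$ between any two consecutive peaks, and all these indices are distinct.
Hence $2(r-1)\le d-3$.
\end{proof}

The valley of $Q_{5,13}$ lies at $3>5/2$, so the question from~\cite{HKuN} has a positive answer.
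A full-dimensional copy of this polytope is
\[
    \conv\bigl((e_i,\,u_j),\ (\one-e_i,\,13u_i+u_j):0\le i,j\le2\bigr)\subset\R^3\times\R^2,
\]
where $u_0=(0,0)$, $u_1=(1,0)$ and $u_2=(0,1)$.
It is the image under $(x,y,z)\mapsto(x+z\one,y_1,y_2)$.
By \eqref{eq:half} and \eqref{eq:range}, no IDP example exists in dimension five or six.

\section{Gorenstein and reflexive examples}

Musta\c{t}\u{a} and Payne~\cite{MP} and Payne~\cite{Pay} found reflexive polytopes with non-unimodal $\hs$-vectors.
By~\cite{APPS,APP}, such polytopes are never IDP.
Letting $N$ grow with $d$ in our family shows that they can be very ample.

\begin{thm}\label{thm:gor}
There is a constant $c>0$ such that, for all sufficiently large $d$, some very ample Gorenstein polytope of dimension $d$ has an $\hs$-vector with at least $c\sqrt d$ peaks.
If $d$ is even, the polytope can be chosen to be reflexive.
\end{thm}

\begin{proof}
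Let $g=2$ for odd $d$ and $g=3$ for even $d$.
Assume $m\ge6$, put $N=m+1-g$, and let $Q=Q_{d,N}$.
The lattice point $v=(0,\one,1,g-2)$ satisfies the two equations of $gQ$, and every linear form in \eqref{eq:ineq} has value $1$ at $v$.
These forms are integral, so $gQ$ is reflexive and $Q$ is Gorenstein.

If an $\hs$-polynomial $h$ has $r$ peaks, then evaluating $(1-t)h$ at $t=-1$ gives
\begin{equation}\label{eq:peaks}
    2h(-1)\le\sum_{i=0}^{d+1}|h_i-h_{i-1}|\le2r\|h\|.
\end{equation}
By Proposition~\ref{prop:Q}(4) and $N\ge4$,
\[
    \hs_Q(-1)=N^m\sum_{a=0}^m(-2/N)^a\ge N^m/2 .
\]
The uniform distribution on $\{0,\ldots,N-1\}$ has standard deviation at least $N/4$ and third absolute central moment at most $N^3$.
So the Berry--Esseen theorem and \eqref{eq:H} give $\|H_n\|\le CN^n/\sqrt{n+1}$ with an absolute constant $C$.
Since $6d/N\le24$ and $(m-a+1)(a+1)\ge m+1$ for $0\le a\le m$, we get
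\[
    \|\hs_Q\|\le\frac{CN^m}{\sqrt{m+1}}\sum_{a\ge0}\frac{24^a\sqrt{a+1}}{a!}.
\]
The series converges, so \eqref{eq:peaks} proves the first claim.

Now let $d$ be even.
Let $\Lambda$ be the lattice of integer points in the linear span of $Q$.
We regard $Q$ as a lattice polytope $Q'$ for the finer lattice $\Lambda+\Z o$, where $o=v/3\in Q$.
A form $\psi$ from \eqref{eq:ineq} maps $\Lambda+io$ into $\Z+i/3$.
Hence $3\psi$ is integral on the new lattice and has value $1$ at $o$, so $Q'$ is reflexive.

Moreover, let $i\in\{0,1,2\}$, and let $u\in\Lambda+io$ lie in the cone over $Q$.
Then $\psi(u)\ge i/3$ for all $\psi$, so $u-io$ lies in this cone too.
Thus the lattice points of $kQ'$ form the disjoint union of the sets $io+((k-i)Q\cap\Lambda)$ for $0\le i\le\min(2,k)$.
It follows that $Q'$ is very ample and that $\hs_{Q'}=(1+t+t^2)\hs_Q$.
The extra factor does not change the value at $-1$ and at most triples the norm, so \eqref{eq:peaks} applies again.
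\end{proof}

\section{Examples from directed graphs}

A second construction gives more control over the shape of the $\hs$-vector.
Let $D$ be a directed graph with vertex set $[n]=\{1,\ldots,n\}$ and $d+1$ arcs, in which each vertex has equal indegree and outdegree.
We allow loops, parallel arcs and several components.
A \emph{descent} of $x\in\R^n$ is an arc $u\to v$ with $x_u>x_v$.
We set
\[
    A_D(t)\coloneqq\frac1{n!}\sum_{\pi\in S_n}t^{\#\{\text{descents of }\pi\}} .
\]
Up to the factor $1/n!$, this is the Eulerian polynomial of $D$, which is due to Foata and Zeilberger~\cite{FZ}; see also~\cite{CSS}.
It is multiplicative under disjoint unions.

Index the coordinates of $\R^{d+1}$ by the arcs, and define $\delta\colon\R^n\to\R^{d+1}$ by $(\delta x)_{u\to v}=x_v-x_u$.
Let $V$ be its image.
The degree condition says that $|\delta x|=0$ for all $x$.
With $\Delta$ the convex hull of the unit vectors of $\R^{d+1}$, put
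\[
    P_{D,N}\coloneqq\Delta+\frac1N\sum_{S\subseteq[n]}[0,\delta\one_S],\qquad\Lambda_N\coloneqq\Z^{d+1}+\frac1N\delta(\Z^n).
\]
Then $P_{D,N}$ is a $d$-dimensional lattice polytope for $\Lambda_N$.

\begin{prop}\label{prop:D}
The following statements hold for $P=P_{D,N}$.
\begin{enumerate}
    \item It is very ample.
    \item As $N\to\infty$, we have $N^{-\dim V}\hs_P(t)\to A_D(t)$ coefficientwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use a form of pipage rounding~\cite{AS}.
Let $k\ge N$, and write a lattice point of $kP$ as $p+\frac1N\sum_S\mu_S\,\delta\one_S$ with $p\in k\Delta$ and $\mu_S\in[0,k]$.
Then $p\in\Z^{d+1}+\delta x$ for some $x\in\R^n$.

Suppose that $p$ is not integral at an arc $u\to v$, and let $S=\{u':x_{u'}-x_u\in\Z\}$.
The vector $\delta\one_S$ has entry $-1$ at this arc, and it vanishes wherever $p$ is integral.
So the numbers $\tau$ with $\lfloor p\rfloor\le p+\tau\,\delta\one_S\le\lceil p\rceil$ form an interval $[-\alpha,\beta]$ with $\alpha,\beta>0$ and $\alpha+\beta\le1$.
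Since $N(\alpha+\beta)\le k$, at least one endpoint $\tau$ satisfies $\mu_S-N\tau\in[0,k]$.
Replace $p$ by $p+\tau\,\delta\one_S$ and $\mu_S$ by $\mu_S-N\tau$.
This increases the number of integral coordinates of $p$.

We may therefore assume that $p$ is a sum of $k$ unit vectors.
Write each $\mu_S$ as a sum of $k$ numbers in $[0,1]$, the first $k-1$ of which are integers.
This expresses the given point as a sum of $k$ points of $P$.
The first $k-1$ of them lie in $\Lambda_N$, and hence so does the last.

(2) Let $r=\dim V$ and fix $k$.
Only finitely many cosets of $V$ in $\Z^{d+1}+V$ meet $k\Delta$, and $kP$ meets the same ones.
As $V\cap\Z^{d+1}=\delta(\Z^n)$, the points of $\Lambda_N$ in each coset form a translate of $\frac1N\delta(\Z^n)$.
Within a coset, $kP$ contains the polytope cut out by $k\Delta$ and lies within distance $O(1/N)$ of it.
So $E_P(k)-E_\Delta(k)=O(N^{r-1})$, and thus $\|\hs_P-\hs_\Delta\|=O(N^{r-1})$, where $\Delta$ is also taken with the lattice $\Lambda_N$.

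The map sending $x\in\{0,\ldots,N-1\}^n$ to the vector of fractional parts of $\delta x/N$ is $N^{n-r}$-to-one onto $\Lambda_N\cap[0,1)^{d+1}$.
The coordinate sum of this vector is the number of descents of $x$.
All but $O(N^{n-1})$ of the vectors $x$ have distinct entries, and each relative order occurs $\binom Nn$ times.
Hence $N^{-r}\hs_\Delta\to A_D$.
\end{proof}

For example, a loop has $A_D=1$, and a directed $2$-cycle has $A_D=t$.
For a directed cycle of length $l+1\ge2$ with every arc taken $k$ times, the exponents occurring in $A_D$ are exactly $k,2k,\ldots,lk$.

\begin{thm}\label{thm:shapes}
For every non-zero $(c_0,\ldots,c_r)\in\Z_{\ge0}^{r+1}$ there is a constant $K$ with the following property.
Whenever $K\le j\le d-K$, there are very ample $d$-dimensional polytopes whose vectors $(\hs_j,\ldots,\hs_{j+r})$, suitably rescaled, converge to $(c_0,\ldots,c_r)$.
In particular, these entries can appear in any prescribed strict order.
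\end{thm}

\begin{proof}
After scaling, $n\coloneqq\sum_ic_i\ge3$.
Write $\sum_ic_it^i=t^{m_1}+\cdots+t^{m_n}$ and put $\sigma=\sum_lm_l$.
Let $D_0$ have vertices $z$ and $v_1,\ldots,v_n$, with indices modulo $n$.
For each $l$, it has $\sigma+1$ copies of the arc $v_{l+1}\to v_l$ and $m_l$ copies of the triangle $v_l\to v_{l+1}\to z\to v_l$.

Call a sequence \emph{cyclically increasing} if one of its rotations is increasing.
Suppose that the labels of $v_1,\ldots,v_n$ are cyclically increasing.
Then the labels of $v_l,z,v_{l+1}$ are cyclically increasing for exactly one $l$, and each $l$ occurs equally often.
The number of descents is $j_0+m_l$, where $j_0=(\sigma+1)(n-1)+\sigma$.
Every other labelling has at most $(\sigma+1)(n-2)+2\sigma<j_0$ descents.
Thus, for some $\kappa>0$,
\[
    A_{D_0}(t)=\kappa\,t^{j_0}(c_0+\cdots+c_rt^r)+(\text{terms of degree less than }j_0).
\]

Let $b\ge j_0$ be the number of arcs of $D_0$, and put $K=b+2r$.
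Write $j-j_0=l(r+1)+k$ with $l\ge0$ and $0\le k\le r$.
Form the disjoint union of $D_0$, of $k$ directed $2$-cycles and, if $l>0$, of a directed $(l+1)$-cycle with every arc taken $r+1$ times.
This graph has at most $j+K+1\le d+1$ arcs.
Add loops to obtain a graph $D$ with exactly $d+1$ arcs.
The exponents contributed by the last cycle are $r+1$ apart, so only the largest one affects the degrees $\ge j$.
Hence the coefficients of $A_D$ in degrees $j,\ldots,j+r$ form a positive multiple of $(c_0,\ldots,c_r)$.
Now apply Proposition~\ref{prop:D}.
\end{proof}

\section{The location of deep valleys}

By \eqref{eq:range}, valleys can only occur at $3,\ldots,d-2$.
As we will see, our two constructions reach all these indices except $d-2$ for even $d$.
The next result explains this exception.
Its proof passes to a limit of finite subgroups of a torus, in the spirit of Lawrence~\cite{Law}.
It then combines half-open decompositions with step functions, an approach used for spanning polytopes in~\cite{HKaN1}.

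\begin{prop}\label{prop:even}
For every even $d\ge6$ there is a constant $C_d$ such that all very ample $d$-dimensional polytopes satisfy $\hs_{d-1}\le C_d\,\hs_{d-2}$.
\end{prop}

\begin{proof}
Let $d\ge6$.
Suppose that $P_1,P_2,\ldots$ are very ample $d$-dimensional polytopes with $\hs_{d-1}>0$ and $\hs_{d-2}/\hs_{d-1}\to0$.
We show that $d$ is odd.

\smallskip
\emph{Step 1: passing to a limit.}
Realise the cone over $P_\nu$ in $\R^{d+1}$ so that $\Delta=\conv(e_0,\ldots,e_d)$ is a simplex of largest volume spanned by vertices of $P_\nu$.
By Cramer's rule, $\Delta\subseteq P_\nu\subseteq[-1,1]^{d+1}$.
The lattice $\Lambda_\nu$ contains $\Z^{d+1}$ with some finite index $n_\nu$, and the \emph{height} $|x|$ is integral on it.
The normalised volume of $P_\nu$ is $O(n_\nu)$.
Together with \eqref{eq:lower} and $\hs_d\le\hs_1$, this gives
\begin{equation}\label{eq:small}
    \max\bigl(1,\hs_d(P_\nu)\bigr)\le\hs_{d-2}(P_\nu)=o(n_\nu).
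\end{equation}

Pass to a subsequence along which $P_\nu$ converges to a convex body $P$, and along which each element of $\Z^{d+1}$ lies eventually always or eventually never in the dual lattice of $\Lambda_\nu$.
The elements of the first kind form a finitely generated group $M$, which contains $\one$.
Put
\[
    \Gamma\coloneqq\{x\in\R^{d+1}:\langle x,M\rangle\subseteq\Z\}.
\]
This closed group contains $\Lambda_\nu$ for large $\nu$.
It is a discrete union of cosets of the subspace $V\coloneqq M^\perp$, on which the height vanishes.
We have $V\ne0$ because $n_\nu\to\infty$.
By Weyl's criterion, the groups $\Lambda_\nu/\Z^{d+1}$ equidistribute in $\Gamma/\Z^{d+1}$.
Below, null sets refer to the Haar measure of $\Gamma$.

Let $A\coloneqq P\cap\Gamma$, and let $C$ be the cone over $P$.
All limits of lattice points of the $P_\nu$ lie in $A$.
Hence $P=\conv(A)$, and for large $\nu$ each lattice point of $P_\nu$ is congruent modulo $V$ to a point of $A$.
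Since $\hs_{d-1}>0$, the polytope $2P_\nu$ has an interior lattice point.
Its image modulo $V$ is interior to the image of $C$.
So the interior of $C$ contains a point of $\Gamma$ of height $2$.

\smallskip
\emph{Step 2: ages $1$ and $3$ almost never occur.}
Let $B\subseteq A$ be a basis of $\R^{d+1}$, and let $\xi\in\R^{d+1}_{>0}$ have no zero coordinate with respect to $B$.
For $s\in\Gamma$ and sufficiently small $\varepsilon>0$, write $s-\varepsilon\xi=\sum_{b\in B}c_bb$.
No $c_b$ is an integer, and we define the positive integer
\[
    \age_B(s)\coloneqq|s|-\sum_{b\in B}\lfloor c_b\rfloor .
\]
This is the height of the representative of $s$ modulo $\Z B$ in a half-open parallelepiped $\Pi_B$.
In $\Pi_B$, a $B$-coordinate ranges over $(0,1]$ if it is positive on $\xi$, and over $[0,1)$ otherwise.
We claim that $\age_B(s)\notin\{1,3\}$ for almost all $s$.

Choose bases $B_\nu\subset\Lambda_\nu$ converging to $B$.
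For large $\nu$, they are elementwise congruent to $B$ modulo $V$.
The polytopes $P_\nu'=\conv(P_\nu\cup B_\nu)$ also converge to $P$, so the normalised volumes of $P'_\nu$ and $P_\nu$ differ by $o(n_\nu)$.
All entries of the $\hs$-vector are monotone under inclusion~\cite{Sta}, and their sum is the normalised volume.
Hence $\hs_d(P'_\nu)$ and $\hs_{d-2}(P'_\nu)$ are $o(n_\nu)$ by \eqref{eq:small}.

Extend $\conv(B_\nu)$ to a lattice triangulation of $P'_\nu$.
A small generic perturbation of $\xi$ decomposes the interior of the cone over $P'_\nu$ into half-open simplicial cones.
By Ehrhart reciprocity, their parallelepipeds contain altogether $\hs_{d+1-j}(P'_\nu)$ lattice points of height $j$; see~\cite[Chapter~5]{BS}.
One of these parallelepipeds is $\Pi_{B_\nu}$, which therefore contains $o(n_\nu)$ lattice points of height $1$ or $3$.

Suppose that $\age_B=j\in\{1,3\}$ on a set of positive measure.
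Then there is $s\in\Pi_B\cap\Gamma$ of height $j$ at which every $B$-coordinate that does not vanish on $V$ lies in $(0,1)$.
A $B$-coordinate that vanishes on $V$ is the same linear form as the corresponding $B_\nu$-coordinate.
So a fixed neighbourhood of $s$ in $\Gamma$ lies in $\Pi_{B_\nu}$ for all large $\nu$.
By equidistribution, it contains at least a constant multiple of $n_\nu$ points of $\Lambda_\nu$.
This contradiction proves the claim.

\smallskip
\emph{Step 3: the set of age $2$ is invariant.}
For the standard basis we have $\Pi_B=(0,1]^{d+1}$, regardless of $\xi$, and we just write $\age$.
Let $U\coloneqq\{s\in\Gamma:\age(s)=2\}$, and let $L$ be the group generated by $A$.
We claim that, up to null sets,
\begin{enumerate}[label=(\alph*)]
    \item $U+a=U$ for each $a\in L$,
    \item $U$ contains all points of $\Gamma$ of height $2$ in the interior of $C$.
\end{enumerate}

Let $B\subseteq A$ be a basis, let $a\in A\setminus B$, and let $\xi$ be generic for all bases in $B\cup\{a\}$.
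The expansions $s-\varepsilon\xi=\sum_{b\in B\cup\{a\}}c_b(\tau)b$ form a line, parametrised by $\tau=c_a(\tau)$.
Consider the step function $\varphi(\tau)=|s|-\sum_b\lfloor c_b(\tau)\rfloor$ on a large bounded interval, with $\varepsilon$ small depending on $s$ and on this interval.
Call $\tau$ \emph{critical} if some non-constant $c_b$ is integral at $\tau$.
In this case $B'=(B\cup\{a\})\setminus\{b\}$ is a basis, no other coefficient is integral at $\tau$, and
\[
    \varphi(\tau)=\age_{B'}\bigl(s-c_b(\tau)b\bigr).
\]
On the two sides of $\tau$, the function $\varphi$ takes the values $\varphi(\tau)$ and $\varphi(\tau)+1$.
So its values at consecutive critical points differ by at most $1$.
By Step~2, for almost all $s$ none of these values is $1$ or $3$.
Hence either all of them equal $2$ or none does.

We apply this to the critical points $\tau=0$, $\tau=1$ and $c_b(\tau)=0$.
It shows that the conditions $\age_B(s)=2$, $\age_B(s-a)=2$ and $\age_{B'}(s)=2$ are equivalent for almost all $s$.
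This proves (a).

For (b), cover the interior of $C$ by countably many open cones, each spanned by a finite set $A'\subseteq A$ containing the standard basis.
Fix $A'$ and a $\xi$ that is generic for it.
If $s\in\Gamma$ has height $2$ and lies in this open cone, then $s-\varepsilon\xi$ lies in the cone of some basis $B\subseteq A'$ for small $\varepsilon$.
Then $\age_B(s)\le2$, with equality for almost all $s$.
Since $B$ can be turned into the standard basis by exchanges within $A'$, (b) follows.
By Step~1, $U$ has positive measure.

\smallskip
\emph{Step 4: cells.}
We first note that no $a\in\Delta\cap\Gamma$ has $d-1$ or more positive coordinates.
Suppose otherwise.
By (a), there is $s$ with $s+ja\in U$ for all $j\in\Z$.
For $a_i>0$, consider the mean over $j$ of the representative of $s_i+ja_i$ in $(0,1]$.
It equals $1/2$ if $a_i$ is irrational, and it exceeds $(1-1/q)/2$ if $a_i$ has denominator $q$.
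In both cases it exceeds $(1-a_i)/2$.
Summing over $i$ gives $2>(d-2)/2$, contrary to $d\ge6$.

A \emph{cell} is a polytope $Z=(s+V)\cap2\Delta$, where $s\in\Gamma$ has height $2$ and positive coordinates.
Cells exist because $U\neq\emptyset$.
If $z\in Z$ has at most one zero coordinate, then all $z_i<1$, as otherwise $a=z-e_i$ contradicts the previous paragraph.
Hence $Z\subseteq[0,1]^{d+1}$, and the relative interior of $Z$ lies in $U\cap(0,1)^{d+1}$.

Let $F$ be a facet of $Z$ on which $\alpha\ge1$ coordinates are identically $0$ and $\beta$ coordinates are identically $1$.
In $s+V$, just beyond a relative interior point of $F$, the age is $2+\alpha-\beta$.
If $\alpha=1$, then $\beta=0$, so the age is $3$ on an open set, contrary to Step~2.
So $\alpha\ge2$.
Moreover, $\beta\le1$ unless $\beta=2$ and $\alpha=d-1$.
We conclude:
\begin{enumerate}[label=(\alph*),start=3]
    \item on each facet of $Z$ at least two coordinates vanish, and just beyond its relative interior the age exceeds $2$.
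\end{enumerate}

This has two consequences.
First, $Z=(s+V)\cap C$.
Otherwise the relative interior of some facet of $Z$ would lie in the interior of $C$, and (b) would contradict (c).
Second, $L$ is discrete.
Indeed, a sufficiently small non-zero $a\in L$ would lie in $V$, and $Z+a$ would contain an open set just beyond a facet of $Z$, so (a) would contradict (c).
In particular, $A$ is finite and $C$ is polyhedral.

\smallskip
\emph{Step 5: the vertices of a cell lie in $L$.}
Let $z$ be a vertex of a cell $Z$, and let $G$ be the smallest face of $C$ containing $z$.
Since $Z=(z+V)\cap C$, the linear span of $G$ meets $V$ only in $0$.
Choose a linear form $\psi$ that is non-negative on $C$ and vanishes there exactly on $G$.
Let $v_\nu$ be a vertex of $P_\nu$ minimising $\psi$, and put $\psi_\nu(x)=\psi(x)-\psi(v_\nu)|x|$.
Then $\psi_\nu\to\psi$, and $\psi_\nu$ is non-negative on $P_\nu$ and vanishes at $v_\nu$.

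Choose points $z_\nu\in Z\cap\Lambda_\nu\subseteq2P_\nu$ converging to $z$.
As $P_\nu$ is very ample, $z_\nu+kv_\nu$ is a sum of lattice points of $P_\nu$ for some $k$ depending on $\nu$.
On each summand, and on $v_\nu$, the value of $\psi_\nu$ is at most $\psi_\nu(z_\nu)$, which tends to $0$.
By compactness, for large $\nu$ each of these points is so close to a point of $A\cap G$ that the two are congruent modulo $V$.
Also, $z_\nu\equiv z$ modulo $V$.
So $z$ differs from an integer combination of $A\cap G$ by an element of $V$.
This element lies in the span of $G$, and hence is zero.

\smallskip
\emph{Step 6: parity.}
By Step~5 and (a), a cell translated by the negative of one of its vertices lies in $U$ up to a null set.
Hence there is $s\in U\cap V\cap(-1,1)^{d+1}$.
The age of such a point is its number of non-positive coordinates, so there are exactly two of them, say $s_p$ and $s_q$.
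The point $e_p+e_q+s$ has positive coordinates, and it defines a cell $Z$ containing $e_p+e_q$.
The latter point is a vertex of $Z$, because $Z\subseteq[0,1]^{d+1}$.

Let $z$ be any other vertex of $Z$.
It lies on a facet $F$ that does not contain $e_p+e_q$.
A coordinate that vanishes on $F$ is positive on $Z\setminus F$, so it has index $p$ or $q$.
By (c), both vanish on $F$, and thus $z_p=z_q=0$.

By Step~5 and (a), there are points $s'$ in the relative interior of $Z$ that tend to $e_p+e_q$ and satisfy $s'+z\in U$.
The representative of $s'+z$ in $(0,1]^{d+1}$ has height $2$, and its coordinates $s'_p$ and $s'_q$ tend to $1$.
So all its other coordinates tend to $0$, which means that $z$ is integral.
Hence $z=e_{p'}+e_{q'}$ for a pair $\{p',q'\}$ disjoint from $\{p,q\}$.

The same argument now applies with any vertex in place of $e_p+e_q$.
So the supports of the vertices of $Z$ are pairwise disjoint pairs.
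They cover $\{0,\ldots,d\}$, since $Z$ contains a point with positive coordinates.
Therefore $d+1$ is even.
\end{proof}

\begin{thm}\label{thm:valleys}
The $\hs$-vectors of very ample $d$-dimensional polytopes have valleys of unbounded depth at the index $i$ if and only if
\[
    3\le i\le
    \begin{cases}
        d-2&\text{for odd }d,\\
        d-3&\text{for even }d.
    \end{cases}
\]
\end{thm}

\begin{proof}
The condition is necessary by \eqref{eq:range} and Proposition~\ref{prop:even}.
It can be written as $3\le i\le2m-1$, where $m=\lfloor(d-1)/2\rfloor$.
Odd $i$ are covered by Theorem~\ref{thm:main}(2).
For even $i$, let $D$ be the disjoint union of a directed $m$-cycle with doubled arcs, a directed $2$-cycle and, if $d$ is even, a loop.
It has $d+1$ arcs, and the exponents of $A_D$ are exactly $3,5,\ldots,2m-1$.
So Proposition~\ref{prop:D} gives valleys of unbounded depth at $4,6,\ldots,2m-2$.
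\end{proof}

Proposition~\ref{prop:even} gives no value for $C_d$, and it does not exclude a shallow valley at the one remaining index.
We have not been able to decide whether such a valley exists.

\begin{question}
Does $\hs_{d-1}\le\hs_{d-2}$ hold for every very ample polytope of even dimension $d\ge6$?
\end{question}

\end{document}
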